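\documentclass[hidelinks]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{propo}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\eps}{\varepsilon}

\title{\textbf{A short proof of the heat kernel estimates for stable-driven SDEs with distributional drift}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Z$ be a symmetric $\alpha$-stable process in $\R^d$, $\alpha\in(1,2)$, with spectral measure comparable to the uniform one. Let $b\in L^r([0,T],\B^\beta_{p,q})$ with $\frac12(1-\alpha+\frac dp+\frac\alpha r)<\beta<0$. Fitoussi proved two-sided bounds, a gradient bound and H\"older bounds for the transition density of the \emph{formal} SDE
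\begin{equation}\tag{E}
\mathrm dX_t=b(t,X_t)\dd t+\mathrm dZ_t .
\end{equation}
We deduce all of them from one a priori estimate on the backward Kolmogorov equation, in a H\"older norm weighted by an arbitrary positive solution of the equation without drift. This estimate rests on a bound for the logarithmic gradient of the density of $Z$. The proof needs no approximation of the drift, no thermic characterization of Besov spaces, and no distinction between diagonal and off-diagonal regimes.
\end{abstract}

\paragraph{Keywords} Heat kernel estimates, distributional drift, stable processes, weighted H\"older norms.
\paragraph{Classification (MSC 2020)} 35K08, 60H10, 60G52, 60H50.

\section{Introduction and notations}\label{sec-intro}
We are given a dimension $d\ge1$, an index $\alpha\in(1,2)$ and a horizon $T>0$.

\subsection{Scope of this paper}
Our subject is the transition density of the \emph{formal} SDE
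\begin{equation}\label{sde}
\mathrm dX_t=b(t,X_t)\dd t+\mathrm dZ_t,\qquad X_s=x,\qquad t\in[s,T],
\end{equation}
driven by a symmetric $\alpha$-stable process $Z$, with $b\in L^r([0,T],\B^\beta_{p,q}(\R^d,\R^d))$ and $\beta<0$. Such a drift has no pointwise values, so \eqref{sde} is read as a martingale problem (Subsection \ref{subsec-def}).

The study of \eqref{sde} with H\"older drift goes back to \cite{TTW74}; see \cite{Pri12} for pathwise uniqueness in any dimension. For distributional drifts, the theory is built on the Kolmogorov equation
\begin{equation}\label{pde}
(\partial_s+b\cdot\nabla+\mathcal L^\alpha)u=f\quad\text{on }[0,t)\times\R^d,\qquad u(t,\cdot)=g,
\end{equation}
where $\mathcal L^\alpha$ generates $Z$. We refer to \cite{FIR17} for Brownian noise and to \cite{ABM20,LZ22} for stable noise. For the drifts considered here, well-posedness is due to Chaudru de Raynal and Menozzi \cite{CdRM22}.

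Two-sided density bounds for stable noise and function-valued drifts can be found in \cite{Kol00,BJ07,MZ22}. For Brownian noise and distributional drifts, see \cite{ZZ17,PvZ23} and the recent work \cite{MP26}. The case of stable noise and distributional drift was settled by Fitoussi \cite[Theorem 1]{Fit24}. His proof mollifies the drift and expands the density of the mollified SDE in the forward variable. Besov norms of products of kernels are estimated through the thermic characterization, with separate diagonal and off-diagonal regimes. A Gronwall--Volterra argument is run for the density and again for its gradient, and tightness is used to remove the mollification. The later papers \cite{FIM25}, on the Euler scheme, and \cite{MP26} also combine expansions of approximate densities with Besov duality.

The purpose of this paper is to give a shorter proof of Fitoussi's theorem, in full. Let $(P_\tau)$ be the semigroup of $Z$. We estimate the solution $u$ of \eqref{pde}, with the singular drift itself, relative to the weight $P_{t-s}G$, where $G$ is \emph{any} bounded positive function. Three facts make this efficient.
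\begin{itemize}
\item The semigroup propagates the weight exactly. No convolution inequality for kernels is needed.
\item The function $\log P_\tau G$ is Lipschitz with constant $c\tau^{-1/\alpha}$, whatever $G$ is. This replaces the discussion of regimes, and reduces the action of $b$ to one elementary integral.
\item The forward variable only enters through the terminal datum $g$. Since \eqref{pde} is linear, H\"older continuity in that variable is the same estimate for another pair $(g,G)$.
\end{itemize}

Several ingredients are borrowed. Dividing by a reference kernel before closing a Duhamel inequality is the normalization method of \cite{MPZ21}. Measuring the quotient in a H\"older norm and pairing with $b$ by duality is the approach of \cite{Fit24}. Dividing by a space-time harmonic function is Doob's $h$-transform, and for function-valued perturbations, bounds relative to the exact free kernel are developed in \cite{BHJ08,JS12}. Lemma \ref{lem-noise} is known. What we add is the estimate with a general weight, Theorem \ref{thm-pde}, and the derivation of the whole theorem from it.

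We quote three results: the two-sided bound \eqref{two-sided} for the noise, the well-posedness result which is needed to state the theorem (Proposition \ref{prop-wp}), and textbook Besov duality (Proposition \ref{prop-dual}). No result of \cite{Fit24} is used.

The rest of this section fixes the setting, and Section \ref{sec-result} states the theorem. Section \ref{sec-lemmas} states three short lemmas. The a priori estimate is proved in Section \ref{sec-estimates} and turned into density bounds in Section \ref{sec-density}. The lemmas are proved in Section \ref{sec-proof}.

\subsection{Driving noise and related density properties}
The generator of $Z$ is
\[
\mathcal L^\alpha\phi(x)=\mathrm{p.v.}\int_0^\infty\!\!\int_{\mathbb S^{d-1}}[\phi(x+a\xi)-\phi(x)]\,\mu(\mathrm d\xi)\frac{\mathrm da}{a^{1+\alpha}} .
\]
As in \cite{Fit24}, $\mu$ is symmetric and $\kappa^{-1}m\le\mu\le\kappa m$ for some $\kappa\ge1$, where $m$ is the uniform measure on the sphere. No smoothness of $\mathrm d\mu/\mathrm dm$ is assumed. Then $Z_\tau$ has a smooth density $p_\alpha(\tau,z)=\tau^{-d/\alpha}p_\alpha(1,\tau^{-1/\alpha}z)$. By \cite[Theorem 1.5]{Wa07} (see also \cite{Kol00}), there is $C=C(\alpha,d,\kappa)$ such that
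\begin{equation}\label{two-sided}
C^{-1}\bar p_\alpha\le p_\alpha\le C\bar p_\alpha,\qquad 
\bar p_\alpha(\tau,z):=C_\alpha\,\tau^{-\frac d\alpha}\big(1+\tau^{-\frac1\alpha}|z|\big)^{-d-\alpha},
\end{equation}
where $C_\alpha$ makes $\bar p_\alpha(\tau,\cdot)$ a probability density. We write $P_\tau f(x)=\int p_\alpha(\tau,z-x)f(z)\dd z$.

\subsection{Notations and definitions}\label{subsec-def}
We take $p,q,r\in[1,\infty]$, denote conjugate exponents by a prime, and always assume the good relation
\begin{equation}\label{GR}\tag{GR}
\frac{1-\alpha+\frac dp+\frac\alpha r}{2}<\beta<0 .
\end{equation}
The additional condition on $\alpha$ in \cite{CdRM22,Fit24} says that this interval is not empty. It forces $p,r>1$. Set
\[
\gamma:=\beta-\frac{1-\alpha+\frac dp+\frac\alpha r}{2}>0,\qquad \delta:=\frac dp-\beta>0,\qquad \theta:=\beta+\alpha-\frac dp-\frac\alpha r .
\]
Then
\begin{equation}\label{exponents}
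\theta-1=2\gamma-\beta\in(-\beta,1),\qquad \theta+\delta=\frac{\alpha}{r'} .
\end{equation}
We use the following conventions.
\begin{itemize}
\item An exponent $\rho\in(-\beta,\theta-1)$ is fixed throughout. We put $[\Phi]_\rho:=\sup_{x\ne x'}|\Phi(x)-\Phi(x')|/|x-x'|^\rho$, and $C^\rho=\B^\rho_{\infty,\infty}$ is the space of bounded $\Phi$ with $[\Phi]_\rho<\infty$.
\item $\Theta:=\{\alpha,d,\kappa,\beta,p,q,r,\|b\|_{L^r([0,T],\B^\beta_{p,q})}\}$. We write $A\lesssim B$ if $A\le CB$ with $C=C(T,\Theta,\rho)$.
\item $u(s)$ stands for $u(s,\cdot)$. Inequalities between functions are pointwise.
\end{itemize}

The next two definitions are those of \cite{CdRM22,Fit24}. The product $b\cdot\nabla u$ is recalled in Subsection \ref{subsec-besov}.

\begin{definition}[Mild solution]\label{def-mild}
Let $t\in(0,T]$, $f\in C([0,t],\mathcal S(\R^d))$, and $g\in C^1(\R^d)$ with $\nabla g\in\B^{\theta-1}_{\infty,\infty}$. A mild solution of \eqref{pde} with data $(f,g,t)$ is a function $u\in C^{0,1}([0,t]\times\R^d)$ such that $\nabla u\in C_b([0,t],\B_{\infty,\infty}^{\theta-1-\eps})$ for all small $\eps>0$, and
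\[
u(s)=P_{t-s}g+\int_s^tP_{v-s}[b(v)\cdot\nabla u(v)-f(v)]\dd v,\qquad s\in[0,t].
\]
\end{definition}

\begin{definition}[Martingale problem]\label{def-mart}
Let $(s,x)\in[0,T)\times\R^d$, and let $(x_t)$ be the canonical process on the space of c\`adl\`ag paths $[s,T]\to\R^d$. A probability measure on this space solves the martingale problem started from $(s,x)$ if $x_s=x$ a.s.\ and, for every mild solution $u$ with data $(f,g,T)$, the process
\[
u(t,x_t)-\int_s^tf(v,x_v)\dd v,\qquad t\in[s,T],
\]
is a martingale.
\end{definition}

\begin{propo}[{\cite[Lemma 1, Theorems 2 and 3]{CdRM22}}]\label{prop-wp}
Under \eqref{GR}, for all data as in Definition \ref{def-mild} there is a unique mild solution, and it is bounded if $g$ is bounded. For every $(s,x)$, the martingale problem has a unique solution $\PP_{s,x}$.
\end{propo}

We only use this result qualitatively: none of its constants enters our bounds. Expectation under $\PP_{s,x}$ is denoted by $\E_{s,x}$.

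Finally, we call $u$ \emph{caloric on $[0,t]$} if it is bounded and continuous, $\nabla u\in C_b([0,t],C^\rho)$, and
\begin{equation}\label{caloric}
u(s)=P_{t-s}u(t)+\int_s^tP_{v-s}[b(v)\cdot\nabla u(v)]\dd v,\qquad s\in[0,t].
\end{equation}
These functions form a vector space. By the semigroup property, a bounded mild solution is caloric on every interval $[0,t']$ on which its source $f$ vanishes.

\section{Main results}\label{sec-result}
\subsection{Main theorem}

\begin{theorem}\label{thm-main}
Assume \eqref{GR} and let $\rho\in(-\beta,2\gamma-\beta)$. For $0\le s<t\le T$, the law of $x_t$ under $\PP_{s,x}$ has a continuous density $\Gamma(s,t,x,\cdot)$, which is $C^1$ in $x$. There is $C=C(T,\Theta,\rho)\ge1$ such that, for all $x,y,y'\in\R^d$ and $j\in\{0,1\}$,
\begin{gather}
C^{-1}\bar p_\alpha(t-s,y-x)\le\Gamma(s,t,x,y)\le C\bar p_\alpha(t-s,y-x),\label{main-1}\\
|\nabla_x\Gamma(s,t,x,y)|\le\frac{C}{(t-s)^{\frac1\alpha}}\,\bar p_\alpha(t-s,y-x),\label{main-2}\\
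|\nabla^j_x\Gamma(s,t,x,y)-\nabla^j_x\Gamma(s,t,x,y')|\le\frac{C|y-y'|^\rho}{(t-s)^{\frac{j+\rho}\alpha}}\big(\bar p_\alpha(t-s,y-x)+\bar p_\alpha(t-s,y'-x)\big).\label{main-3}
\end{gather}
\end{theorem}

\begin{remark}
Theorem 1 of \cite{Fit24} is this statement for $\rho\in(-\beta,\gamma-\beta)$. The larger threshold $2\gamma-\beta=\theta-1$ is the expected one. It is the regularity of $\nabla u$ in \cite{CdRM22}, and it also appears in \cite{FIM25} and, for $\alpha=2$, in \cite{MP26}.
\end{remark}

\noindent The plan of the proof is as follows.
\begin{itemize}
\item Bound a caloric function and its gradient by $P_{t-s}G$, whenever the free evolution of its terminal datum is so bounded.
\item Check that $\E_{s,x}[g(x_t)]$ is caloric in $(s,x)$.
\item Let $g$ approach $\delta_y$, and then $\delta_y-\delta_{y'}$.
\end{itemize}

\subsection{Other driving noises}
Proposition \ref{prop-wp} is proved in \cite{CdRM22} for every non-degenerate symmetric $\alpha$-stable noise. We use \eqref{two-sided} only to obtain the bound \eqref{log-grad} below, and to replace $p_\alpha$ by $\bar p_\alpha$ at the very end. Hence Theorem \ref{thm-main} holds, with $p_\alpha$ in place of $\bar p_\alpha$ and constants depending on the noise, whenever \eqref{log-grad} does. This covers the cylindrical noise, whose density is a product of one-dimensional stable densities.

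\section{Technical results and Besov spaces}\label{sec-lemmas}
\subsection{The free semigroup and weighted norms}

\begin{lemma}[Logarithmic gradient of the noise]\label{lem-noise}
There is $c=c(\alpha,d,\kappa)$ such that
\begin{equation}\label{log-grad}
|\nabla p_\alpha(\tau,z)|\le c\,\tau^{-\frac1\alpha}p_\alpha(\tau,z),\qquad\tau>0,\ z\in\R^d.
\end{equation}
Consequently, for every bounded Borel function $f$,
\begin{align}
|\nabla^jP_\tau f|&\lesssim\tau^{-\frac j\alpha}P_\tau|f|,\qquad j\in\{0,1,2\},\label{sg-deriv}\\
|P_\tau f(x)-P_\tau f(x')|&\lesssim|x-x'|^\rho\,\tau^{-\frac\rho\alpha}\big(P_\tau|f|(x)+P_\tau|f|(x')\big).\label{sg-holder}
\end{align}
\end{lemma}

Let $G$ be a bounded Borel function with $\inf G>0$, and put $H_\tau:=P_\tau G$. For $\tau>0$, and $f$ bounded with $\nabla f\in C^\rho$, define
\begin{equation}\label{norm}
N_\tau(f):=\Big\|\frac f{H_\tau}\Big\|_{L^\infty}+\tau^{\frac1\alpha}\Big\|\frac{\nabla f}{H_\tau}\Big\|_{L^\infty}+\tau^{\frac{1+\rho}\alpha}\Big[\frac{\nabla f}{H_\tau}\Big]_\rho .
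\end{equation}
\textbf{The constants in $\lesssim$ never depend on $G$.} The properties of the weight that matter are
\begin{equation}\label{weight}
P_\sigma H_\tau=H_{\sigma+\tau},\qquad|\nabla H_\tau|\le c\,\tau^{-\frac1\alpha}H_\tau .
\end{equation}
We also record an interpolation inequality, which follows from $\min(2,a)\le2a^\rho$ for $a\ge0$:
\begin{equation}\label{interp}
|\Phi|\le A\ \text{ and }\ |\nabla\Phi|\le A\sigma^{-\frac1\alpha}\quad\Longrightarrow\quad[\Phi]_\rho\le2A\sigma^{-\frac\rho\alpha}.
\end{equation}

The next lemma turns a pointwise bound into a bound on $N_\tau$.

\begin{lemma}[Smoothing]\label{lem-smooth}
If $0<\sigma<\tau$ and $f$ is a Borel function with $|f|\le H_{\tau-\sigma}$, then
\[
N_\tau(P_\sigma f)\lesssim(\tau/\sigma)^{\frac{1+\rho}\alpha}.
\]
\end{lemma}

\subsection{Results in Besov spaces}\label{subsec-besov}
We need the following classical facts; see \cite[Sections 2.3.2, 2.5.12 and 2.11.2]{Tri83}.

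\begin{propo}\label{prop-dual}
Let $\beta\in(-1,0)$, $p\in(1,\infty]$ and $q\in[1,\infty]$. Then $\B^\beta_{p,q}$ embeds in $\B^\beta_{p,\infty}$, which is the dual of $\B^{-\beta}_{p',1}$, and
\begin{equation}\label{dual}
|\langle\bb,F\rangle|\lesssim\|\bb\|_{\B^\beta_{p,q}}\left(\|F\|_{L^{p'}}+\int_{\R^d}\|F(\cdot+h)-F\|_{L^{p'}}\frac{\mathrm dh}{|h|^{d-\beta}}\right).
\end{equation}
The expression in parentheses is an equivalent norm on $\B^{-\beta}_{p',1}$, and is finite exactly on that space.
\end{propo}

Since $\rho>-\beta$, multiplication by $V\in C^\rho$ is bounded for this norm, and the product $\bb\cdot V$ is given by transposition. This is the usual product of Besov distributions: the two agree for smooth $\bb$, and both pass to the limit under mollification of $\bb$. In particular,
\begin{equation}\label{product}
P_\sigma[\bb\cdot V](x)=\langle\bb,\,V\,p_\alpha(\sigma,\cdot-x)\rangle .
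\end{equation}

The last lemma goes in the direction opposite to Lemma \ref{lem-smooth}: it turns a bound on $N_\tau$ into a pointwise bound. It is the only place where the spatial regularity of the drift is used.

\begin{lemma}[Action of the drift]\label{lem-drift}
Let $\bb\in\B^\beta_{p,q}(\R^d,\R^d)$ and $\sigma,\tau\in(0,T]$. If $f$ is bounded and $\nabla f\in C^\rho$, then
\[
|P_\sigma[\bb\cdot\nabla f]|\lesssim\|\bb\|_{\B^\beta_{p,q}}\,\tau^{-\frac1\alpha}(\sigma\wedge\tau)^{-\frac\delta\alpha}N_\tau(f)\,H_{\sigma+\tau}.
\]
\end{lemma}

\section{Estimates on the Kolmogorov equation}\label{sec-estimates}

\begin{theorem}\label{thm-pde}
Let $u$ be caloric on $[0,t]$, with $t\le T$, and put $g:=u(t)$. Let $\eta\in[0,\rho]$ and let $G\ge0$ be a bounded Borel function such that
\begin{equation}\label{hyp}
|P_\tau g|\le\tau^{-\frac\eta\alpha}P_\tau G\qquad\text{for all }\tau\in(0,t].
\end{equation}
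Then, for $s\in[0,t)$, $\tau:=t-s$ and $j\in\{0,1\}$,
\begin{align}
|\nabla^ju(s)|&\lesssim\tau^{-\frac{j+\eta}\alpha}P_\tau G,\label{pde-1}\\
|u(s)-P_\tau g|&\lesssim\tau^{\frac{\theta-1-\eta}\alpha}P_\tau G,\label{pde-2}\\
[\nabla u(s)]_\rho&\lesssim\tau^{-\frac{1+\rho+\eta}\alpha}\|P_\tau G\|_{L^\infty}.\label{pde-3}
\end{align}
\end{theorem}

Note that \eqref{hyp} always holds with $\eta=0$ and $G=|g|$.

\begin{proof}
We may assume $\inf G>0$: otherwise replace $G$ by $G+\eps$ and let $\eps\to0$ in the conclusions. Reverse time by setting $u_\tau:=u(t-\tau)$ and $b_\tau:=b(t-\tau)$. Then \eqref{caloric} reads
\[
u_\tau=P_\tau g+R_\tau,\qquad R_\tau:=\int_0^\tau P_{\tau-v}[b_v\cdot\nabla u_v]\dd v .
\]
For $\lambda>0$, to be chosen below, let
\[
M:=\sup_{0<\tau\le t}e^{-\lambda\tau}\tau^{\frac\eta\alpha}N_\tau(u_\tau).
\]
This number is finite. Indeed, $u_\tau$ is bounded in $L^\infty$ and $\nabla u_\tau$ in $C^\rho$, uniformly in $\tau$, while \eqref{weight} and \eqref{interp} give $\|1/H_\tau\|_{L^\infty}+\tau^{\rho/\alpha}[1/H_\tau]_\rho\lesssim1/\inf G$.

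\paragraph{The free term.} Write $P_\tau g=P_{\tau/2}P_{\tau/2}g$. By \eqref{hyp} and Lemma \ref{lem-smooth},
\begin{equation}\label{free}
\tau^{\frac\eta\alpha}N_\tau(P_\tau g)\lesssim1 .
\end{equation}

\paragraph{The drift term.} For $v\in(0,\tau)$, write $P_{\tau-v}=P_\sigma P_\sigma$ with $\sigma:=(\tau-v)/2$. Lemma \ref{lem-drift} bounds $|P_\sigma[b_v\cdot\nabla u_v]|$ by a multiple of $H_{\sigma+v}=H_{\tau-\sigma}$. Lemma \ref{lem-smooth} then yields
\[
N_\tau\big(P_{\tau-v}[b_v\cdot\nabla u_v]\big)\lesssim\|b_v\|_{\B^\beta_{p,q}}\,v^{-\frac1\alpha}\big((\tau-v)\wedge v\big)^{-\frac\delta\alpha}\Big(\frac\tau{\tau-v}\Big)^{\frac{1+\rho}\alpha}N_v(u_v).
\]
Put $v=(1-\xi)\tau$. We have $N_v(u_v)\le Me^{\lambda v}v^{-\eta/\alpha}$, $\xi\wedge(1-\xi)\ge\xi(1-\xi)$ and $\eta\le\rho$. Therefore
\[
e^{-\lambda\tau}\tau^{\frac\eta\alpha}N_\tau\big(P_{\tau-v}[b_v\cdot\nabla u_v]\big)\lesssim M\|b_v\|_{\B^\beta_{p,q}}\,\tau^{-\frac{1+\delta}\alpha}k(\xi)e^{-\lambda\tau\xi},\qquad k(\xi):=\big(\xi(1-\xi)\big)^{-\frac{1+\rho+\delta}\alpha}.
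\]
By \eqref{exponents}, the condition $\rho<\theta-1$ says exactly that $k\in L^{r'}(0,1)$. So the right-hand side is integrable in $v$, and $R_\tau$ may be differentiated under the integral sign. H\"older's inequality and \eqref{exponents} give
\begin{equation}\label{rest}
e^{-\lambda\tau}\tau^{\frac\eta\alpha}N_\tau(R_\tau)\le C_0\,M\,\tau^{\frac{\theta-1}\alpha}K(\lambda\tau),\qquad K(a):=\Big(\int_0^1\big(k(\xi)e^{-a\xi}\big)^{r'}\mathrm d\xi\Big)^{\frac1{r'}},
\end{equation}
where $C_0=C_0(T,\Theta,\rho)$ does not depend on $\lambda$.

\paragraph{Conclusion.} The function $K$ is finite on $[0,\infty)$ and decreases to $0$, by dominated convergence. Choose $\tau_0>0$, and then $\lambda$, such that
\[
C_0\,\tau_0^{\frac{\theta-1}\alpha}K(0)\le\tfrac12,\qquad C_0\,T^{\frac{\theta-1}\alpha}K(\lambda\tau_0)\le\tfrac12 .
\]
Both depend only on $(T,\Theta,\rho)$. The right-hand side of the inequality in \eqref{rest} is now at most $M/2$ for every $\tau\le t$. With \eqref{free} we get $M\le C+M/2$, hence $M\lesssim1$. Using \eqref{rest} once more,
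\[
N_\tau(u_\tau)\lesssim\tau^{-\frac\eta\alpha},\qquad N_\tau(R_\tau)\lesssim\tau^{\frac{\theta-1-\eta}\alpha}.
\]
These bounds contain \eqref{pde-1} and \eqref{pde-2}. For \eqref{pde-3}, write $\nabla u_\tau=(\nabla u_\tau/H_\tau)H_\tau$ and note that $[H_\tau]_\rho\lesssim\tau^{-\rho/\alpha}\|H_\tau\|_{L^\infty}$ by \eqref{sg-holder}.
\end{proof}

\section{From the Kolmogorov equation to the density}\label{sec-density}
We now prove Theorem \ref{thm-main}. Fix $t\in(0,T]$. For $g\in C_c^\infty(\R^d)$, let $u^g$ be the mild solution with data $(0,g,t)$. It is caloric on $[0,t']$ for every $t'\le t$.

\paragraph{Probabilistic representation.} We claim that
\begin{equation}\label{repr}
u^g(s,x)=\E_{s,x}[g(x_t)],\qquad s\in[0,t),\ x\in\R^d.
\end{equation}
For $t=T$ this is Definition \ref{def-mart} with $f=0$. Let $t<T$. For large $n$, take a continuous probability density $\chi_n$ on $\R$ supported in $[t,t+\frac1n]\subset[t,T]$. Let $u_n$ be the mild solution with data $(-\chi_n\otimes g,0,T)$. By Definition \ref{def-mart} and the right-continuity of paths, for $s\le t$,
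\[
u_n(s,x)=\E_{s,x}\int_t^T\chi_n(v)g(x_v)\dd v\ \xrightarrow[n\to\infty]{}\ \E_{s,x}[g(x_t)] .
\]
In particular $u_n(t)\to g$ pointwise and boundedly. As $u_n-u^g$ is caloric on $[0,t]$, \eqref{pde-1} gives $|u_n(s)-u^g(s)|\lesssim P_{t-s}|u_n(t)-g|$, which tends to $0$ pointwise. This proves \eqref{repr}.

\paragraph{Lower bound.} Let $g\ge0$, so that $u^g\ge0$ by \eqref{repr}. Apply \eqref{pde-2} on $[0,t']$, $t'\le t$, with $\eta=0$ and $G=u^g(t')$. Since $\theta>1$, there is $\tau_1=\tau_1(T,\Theta,\rho)>0$ such that $u^g(s)\ge\frac12P_{t'-s}u^g(t')$ whenever $0<t'-s\le\tau_1$. Cutting $[s,t]$ into $\lceil T/\tau_1\rceil$ equal intervals and iterating, we obtain
\begin{equation}\label{lower}
u^g(s)\ge2^{-\lceil T/\tau_1\rceil}P_{t-s}g,\qquad s\in[0,t).
\end{equation}

\paragraph{Dirac masses as terminal data.} Fix $s<t$ and put $\tau:=t-s$. Let $\varphi\in C_c^\infty(\R^d)$ be a probability density, and set
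\[
\varphi_n:=n^d\varphi(n\,\cdot),\qquad\Gamma_n(x,y):=\E_{s,x}[\varphi_n(x_t-y)],\qquad h_n:=P_\tau\varphi_n .
\]
First take $g=G=\varphi_n(\cdot-y)$ and $\eta=0$. By \eqref{repr}, \eqref{lower} and \eqref{pde-1}, for $j\in\{0,1\}$,
\begin{equation}\label{n-1}
h_n(x-y)\lesssim\Gamma_n(x,y),\qquad|\nabla_x^j\Gamma_n(x,y)|\lesssim\tau^{-\frac j\alpha}h_n(x-y).
\end{equation}
Next take $\eta=\rho$ and
\[
g=\varphi_n(\cdot-y)-\varphi_n(\cdot-y'),\qquad G=C|y-y'|^\rho\big(\varphi_n(\cdot-y)+\varphi_n(\cdot-y')\big),
\]
where $C$ is the constant in \eqref{sg-holder}. The semigroup commutes with translations, so \eqref{hyp} is \eqref{sg-holder} for $f=\varphi_n$ at the points $x-y$ and $x-y'$. Hence \eqref{pde-1} gives
\begin{equation}\label{n-2}
|\nabla_x^j\Gamma_n(x,y)-\nabla_x^j\Gamma_n(x,y')|\lesssim|y-y'|^\rho\,\tau^{-\frac{j+\rho}\alpha}\big(h_n(x-y)+h_n(x-y')\big).
\end{equation}

We have $h_n\le\|p_\alpha(\tau,\cdot)\|_{L^\infty}$ and $h_n(x-y)\to p_\alpha(\tau,y-x)$. By \eqref{n-1}, \eqref{n-2}, and \eqref{pde-3} for the first choice of $(g,G)$, the functions $\Gamma_n$ and $\nabla_x\Gamma_n$ are uniformly bounded and equicontinuous in $(x,y)$. Along a subsequence they converge locally uniformly to a function $\Gamma(s,t,\cdot,\cdot)$ and to its gradient in $x$. For $\psi\in C_c(\R^d)$, along this subsequence,
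\[
\int\Gamma(s,t,x,y)\psi(y)\dd y=\lim_n\E_{s,x}[(\varphi_n*\psi)(x_t)]=\E_{s,x}[\psi(x_t)] .
\]
Thus $\Gamma(s,t,x,\cdot)$ is the continuous density of $x_t$; in particular it does not depend on $\rho$. Passing to the limit in \eqref{n-1} and \eqref{n-2} gives \eqref{main-1}--\eqref{main-3} with $p_\alpha$ in place of $\bar p_\alpha$. By \eqref{two-sided}, Theorem \ref{thm-main} follows.\qed

\section{Proofs}\label{sec-proof}

\begin{proof}[Proof of Lemma \ref{lem-noise} (Logarithmic gradient of the noise)]
We treat the isotropic case as in \cite{BJ07}, and reduce to it as in \cite{CZ16}. By subordination, the stable process with spectral measure $\kappa^{-1}m$ has density $w_d$ at time $1$, where
\[
w_n(z):=\E\big[(2\pi S)^{-n/2}e^{-|z|^2/(2S)}\big],\qquad z\in\R^n,
\]
and $S$ is a positive $\frac\alpha2$-stable random variable. Each $w_n$ is an isotropic $\alpha$-stable density on $\R^n$. Differentiating, and using \eqref{two-sided} in dimensions $d+2$ and $d$, we find
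\[
|\nabla w_d(z)|=2\pi|z|\,w_{d+2}(z,0,0)\le C|z|(1+|z|)^{-d-2-\alpha}\le c\,w_d(z).
\]
Since $\mu-\kappa^{-1}m\ge0$, the density $p_\alpha(1,\cdot)$ is the convolution of $w_d$ with a probability measure. So it also satisfies $|\nabla p_\alpha(1,\cdot)|\le c\,p_\alpha(1,\cdot)$, and \eqref{log-grad} follows by scaling.

This gives \eqref{sg-deriv} for $j\le1$. For $j=2$, write $\nabla^2P_\tau f=\nabla P_{\tau/2}(\nabla P_{\tau/2}f)$. Finally, $|A-B|\le(A+B)\min(1,|\log A-\log B|)$ for $A,B>0$. Hence \eqref{log-grad} implies
\[
|p_\alpha(\tau,z-x)-p_\alpha(\tau,z-x')|\le\big(c\,\tau^{-\frac1\alpha}|x-x'|\big)^\rho\big(p_\alpha(\tau,z-x)+p_\alpha(\tau,z-x')\big).
\]
Integrating against $|f(z)|$ gives \eqref{sg-holder}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-smooth} (Smoothing)]
By \eqref{sg-deriv} and \eqref{weight}, we have $|\nabla^jP_\sigma f|\lesssim\sigma^{-j/\alpha}H_\tau$ for $j\le2$, and $|\nabla H_\tau|\le c\,\sigma^{-1/\alpha}H_\tau$. So $\Phi:=\nabla P_\sigma f/H_\tau$ satisfies $|\Phi|\lesssim\sigma^{-1/\alpha}$ and $|\nabla\Phi|\lesssim\sigma^{-2/\alpha}$. By \eqref{interp}, $[\Phi]_\rho\lesssim\sigma^{-(1+\rho)/\alpha}$. Altogether,
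\[
N_\tau(P_\sigma f)\lesssim1+(\tau/\sigma)^{\frac1\alpha}+(\tau/\sigma)^{\frac{1+\rho}\alpha}\le3(\tau/\sigma)^{\frac{1+\rho}\alpha}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-drift} (Action of the drift)]
By homogeneity we may assume $N_\tau(f)=1$. Fix $x$ and put
\[
\ell:=(\sigma\wedge\tau)^{\frac1\alpha},\qquad\Phi:=\tau^{\frac1\alpha}\frac{\nabla f}{H_\tau},\qquad W:=p_\alpha(\sigma,\cdot-x)H_\tau,\qquad F:=\Phi W .
\]
By \eqref{product}, $P_\sigma[\bb\cdot\nabla f](x)=\tau^{-1/\alpha}\langle\bb,F\rangle$. By \eqref{norm}, \eqref{log-grad} and \eqref{weight},
\[
|\Phi|\le1,\qquad[\Phi]_\rho\le\ell^{-\rho},\qquad|\nabla W|\le2c\,\ell^{-1}W,\qquad\|W\|_{L^1}=H_{\sigma+\tau}(x).
\]
The third relation shows that $W\ge e^{-2c}W(z)$ on the ball of radius $\ell$ around any point $z$. Integrating over this ball gives $\|W\|_{L^\infty}\lesssim\ell^{-d}\|W\|_{L^1}$, and thus
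\[
\|W\|_{L^{p'}}\le\|W\|_{L^\infty}^{1/p}\|W\|_{L^1}^{1/p'}\lesssim\ell^{-\frac dp}H_{\sigma+\tau}(x).
\]
Moreover, $\|F\|_{L^{p'}}\le\|W\|_{L^{p'}}$ and
\[
\|F(\cdot+h)-F\|_{L^{p'}}\le[\Phi]_\rho|h|^\rho\|W\|_{L^{p'}}+|h|\,\|\nabla W\|_{L^{p'}} .
\]
These two bounds imply $\|F(\cdot+h)-F\|_{L^{p'}}\lesssim\min(1,|h|/\ell)^\rho\,\|W\|_{L^{p'}}$. Since $0<-\beta<\rho$ and $\ell\le T^{1/\alpha}$,
\[
1+\int_{\R^d}\min(1,|h|/\ell)^\rho\frac{\mathrm dh}{|h|^{d-\beta}}\lesssim\ell^\beta .
\]
Therefore \eqref{dual} gives $|\langle\bb,F\rangle|\lesssim\|\bb\|_{\B^\beta_{p,q}}\,\ell^{\beta-d/p}H_{\sigma+\tau}(x)$. This is the claim, because $\beta-d/p=-\delta$.
\end{proof}

\end{document}
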